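\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\MR}{\mathit{MR}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Conv}{\mathcal{C}}
\newcommand{\fra}{\mathfrak{a}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\mid}{\, \vert \,}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Invariance of Convex Sets for Non-autonomous Forms without a Chain Rule}
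\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A(t)\colon V\to V'$ be the operators given by a bounded, quasi-coercive, measurable family of forms on a Hilbert space $H$, and let $u$ be Lions' solution of
\[
  \dot u(t)+\A(t)u(t)=f(t),\qquad u(0)=u_0 .
\]
Arendt, Dier and Ouhabaz found a condition on the forms and on $f$ under which $u$ cannot leave a closed convex set $\Conv\subset H$. Their proof, like the later one by Dier, depends on a chain rule for the squared distance from $u(t)$ to $\Conv$. We give a short proof of the full theorem which needs neither this chain rule nor any estimate for the projection of $u$ in $L^2(0,T;V)$. The time derivative is replaced by a backward difference quotient, and coercivity absorbs the error at each fixed time.
\end{abstract}

\section{Introduction}\label{section:introduction}

The purpose of this note is to give an elementary proof of the invariance criterion of Arendt, Dier and Ouhabaz \cite[Theorem~2.2]{ADO14}. The setting is as follows. We are given separable Hilbert spaces $V$ and $H$ over $\K\in\{\R,\C\}$, with a continuous and dense embedding of $V$ into $H$, and a number $T>0$. A \emph{non-autonomous closed form} is a map
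\[
  \fra\colon[0,T]\times V\times V\to\K ,
\]
sesquilinear in the last two variables, for which there are constants $M,\omega\ge0$ and $\alpha>0$ with
\begin{align}
  &\abs{\fra(t,v,w)}\le M\norm v_V\norm w_V, \label{eq:bounded}\\
  &\Re\fra(t,v,v)+\omega\norm v_H^2\ge\alpha\norm v_V^2, \label{eq:coercive}\\
  &\fra(\cdot,v,w)\text{ measurable} \label{eq:measurable}
\end{align}
for all $t\in[0,T]$ and $v,w\in V$. (Taking $\omega\ge0$ is no restriction, since $\omega$ may be increased.) We write $V'$ for the antidual of $V$ and put $\A(t)v:=\fra(t,v,\cdot)\in V'$. Lions' theorem (\cite{Lio61}, \cite[Chapter~III]{Sho97}) states that for $f\in L^2(0,T;V')$ and $u_0\in H$ the problem
\begin{equation}\label{eq:CP}
  \dot u(t)+\A(t)u(t)=f(t)\quad\text{a.e.},\qquad u(0)=u_0
  \tag{$\CP_f$}
\end{equation}
has exactly one solution in $\MR(V,V'):=H^1(0,T;V')\cap L^2(0,T;V)$. This space embeds into $C([0,T];H)$, and we always work with the continuous representative.

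Let $P$ be the orthogonal projection of $H$ onto a non-empty closed convex set $\Conv$. The criterion, Theorem~\ref{thm:invariance} below, asserts that a solution starting in $\Conv$ stays in $\Conv$ whenever
\[
  P(V)\subset V\quad\text{and}\quad
  \Re\fra(t,Pv,v-Pv)\ge\Re\langle f(t),v-Pv\rangle\qquad(v\in V).
\]
For autonomous forms and $f=0$ it goes back to Ouhabaz \cite{Ouh96}. Sani and Laasri \cite[Theorem~4.1]{SL15} deduce the non-autonomous case with $f=0$ from the autonomous one, by approximating $\fra$ with step functions. We know of two proofs for general $f$. Both pass through the chain rule
\begin{equation}\label{eq:chain}
  \frac{\d}{\d t}\norm{u-Pu}_H^2=2\Re\langle\dot u,u-Pu\rangle ,
\end{equation}
which is delicate because $\dot u$ has values only in $V'$, whereas the definition of $P$ involves only $H$. In \cite[Lemma~2.3]{ADO14} it is obtained from smooth approximations $u_n$ of $u$, a theorem on Lipschitz images of functions in $H^1(0,T;H)$, a bound for $u_n-Pu_n$ in $L^2(0,T;V)$, and weak compactness. Dier's proof \cite[Lemmas~3.5 and~3.6]{Die16} is shorter and is the closest to ours. He first shows that $Pu\in L^2(0,T;V)$. He then encloses the difference quotients of $\norm{u-Pu}_H^2$ between two expressions, shows that both converge in $L^1$, and obtains \eqref{eq:chain} in the sense of distributions.

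Our observation is that the bound in $L^2(0,T;V)$ and the chain rule can both be omitted. Besides the term needed for Gronwall's lemma, the equation supplies the negative term $-\alpha\norm{u-Pu}_V^2$, which both proofs discard in their last step. If it is kept, it pays for replacing $\dot u$ by a difference quotient. The projection then disappears from the error term \emph{before} any integral or limit is taken.

The individual tools are not new. Difference quotients are used for this problem in \cite{Die16}, and their combination with a convexity inequality is familiar from Alt and Luckhaus \cite{AL83}. Coercivity and Young's inequality give the $L^2(0,T;V)$-bounds in \cite{ADO14} and \cite{Die16}. What we add is to apply this absorption to the error of the difference quotient instead.

Section~\ref{section:invariance} contains the proof. In Section~\ref{section:individual} we note that it also yields Dier's sharper criterion and the criterion for two convex sets from \cite{ADO14}.

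\section{Invariance of closed convex sets}\label{section:invariance}

We denote the scalar product of $H$ by $(\cdot\mid\cdot)_H$ and the pairing of $V'$ with $V$ by $\langle\cdot,\cdot\rangle$. As usual $H$ is regarded as a subspace of $V'$, so that $\langle x,v\rangle=(x\mid v)_H$ for $x\in H$ and $v\in V$. Fix a non-empty closed convex set $\Conv\subset H$.

\begin{definition}
We call $\Conv$ \emph{invariant} for \eqref{eq:CP} if every solution with $u_0\in\Conv$ maps $[0,T]$ into $\Conv$.
\end{definition}

The projection $P\colon H\to\Conv$ satisfies $\norm{x-Px}_H=\dist(x,\Conv)$ and
\begin{equation}\label{eq:projection}
  \Re(c-Px\mid x-Px)_H\le0\qquad(x\in H,\ c\in\Conv).
\end{equation}

\begin{theorem}[Arendt, Dier, Ouhabaz]\label{thm:invariance}
Let $\fra$ be a non-autonomous closed form and $f\in L^2(0,T;V')$. Suppose that $P(V)\subset V$ and that, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{eq:criterion}
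  \Re\fra(t,Pv,v-Pv)\ge\Re\langle f(t),v-Pv\rangle\qquad(v\in V).
\end{equation}
Then $\Conv$ is invariant for \eqref{eq:CP}.
\end{theorem}

The exceptional null set may also be allowed to depend on $v$; see Remark~\ref{rem:nullset}. The only preparation we need is the usual tangent inequality for the convex function $\dist(\cdot,\Conv)^2$.

\begin{lemma}\label{lem:tangent}
For $x,y\in H$,
\[
  \norm{x-Px}_H^2-\norm{y-Py}_H^2\le2\Re(x-y\mid x-Px)_H .
\]
\end{lemma}

\begin{proof}
Put $p=x-Px$ and $q=y-Py$. Since $\norm{p-q}_H^2\ge0$,
\[
  \norm p_H^2-\norm q_H^2\le2\Re(p-q\mid p)_H
  =2\Re(x-y\mid p)_H+2\Re(Py-Px\mid p)_H .
\]
The last term is at most $0$ by \eqref{eq:projection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Let $u$ solve \eqref{eq:CP} with $u_0\in\Conv$. For $t<0$ put $u(t):=u_0$ and $\dot u(t):=0$. Let $w:=u-Pu$ and $\varphi:=\norm w_H^2=\dist(u,\Conv)^2$. Then $\varphi$ is continuous and vanishes for $t\le0$. For $h>0$ let
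\[
  r_h(t):=\frac{u(t)-u(t-h)}h-\dot u(t)
  =\frac1h\int_0^h\big(\dot u(t-s)-\dot u(t)\big)\,\d s .
\]
Since translations are continuous in $L^2$, we have $r_h\to0$ in $L^2(0,T;V')$ as $h\downarrow0$.

For a.e.\ $t\in(0,T)$ we have $u(t)\in V$, hence $w(t)\in V$. The equation, \eqref{eq:criterion} with $v=u(t)$, and \eqref{eq:coercive} give at such a time
\begin{equation}\label{eq:dissipation}
\begin{aligned}
  \Re\langle\dot u,w\rangle
  &=\Re\langle f,w\rangle-\Re\fra(t,Pu,w)-\Re\fra(t,w,w)\\
  &\le\omega\varphi-\alpha\norm w_V^2 .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:tangent}, \eqref{eq:dissipation} and the inequality $ab-\alpha b^2\le a^2/(4\alpha)$, for a.e.\ $t$,
\begin{equation}\label{eq:key}
\begin{aligned}
  \frac{\varphi(t)-\varphi(t-h)}{2h}
  &\le\Re\langle\dot u(t)+r_h(t),w(t)\rangle\\
  &\le\omega\varphi(t)-\alpha\norm{w(t)}_V^2+\norm{r_h(t)}_{V'}\norm{w(t)}_V\\
  &\le\omega\varphi(t)+\frac1{4\alpha}\norm{r_h(t)}_{V'}^2 .
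\end{aligned}
\end{equation}
Integrate the first and last members over $(0,\tau)$, where $0<\tau\le T$. As $\varphi=0$ on $[-h,0]$, this yields
\[
  \frac1h\int_{\tau-h}^\tau\varphi(t)\,\d t
  \le2\omega\int_0^\tau\varphi(t)\,\d t+\frac1{2\alpha}\norm{r_h}_{L^2(0,T;V')}^2 .
\]
Letting $h\downarrow0$ we obtain $\varphi(\tau)\le2\omega\int_0^\tau\varphi(t)\,\d t$. Gronwall's lemma gives $\varphi=0$, that is, $u(t)\in\Conv$ for every $t\in[0,T]$.
\end{proof}

The middle members of \eqref{eq:key} are never integrated. For this reason we do not even need to know that $Pu$ is measurable as a $V$-valued function. Moreover, \eqref{eq:bounded} and \eqref{eq:measurable} were used only to set up the problem and to provide its solution.

\begin{remark}\label{rem:nullset}
In \cite{ADO14} and \cite{Die16}, as above, \eqref{eq:criterion} is used with one null set for all $v$. It amounts to the same to assume the inequality for each $v$ outside a null set $N_v$. Indeed, the graph of $P|_V$ is a subset of the separable space $V\times V$, so it contains a dense sequence $(v_n,Pv_n)$. For $t\notin\bigcup_nN_{v_n}$ the function
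\[
  (v,z)\mapsto\Re\fra(t,z,v-z)-\Re\langle f(t),v-z\rangle
\]
is continuous on $V\times V$ and non-negative on this sequence, hence on the whole graph. The same reasoning applies if $v$ ranges over any subset of $V$ which $P$ maps into $V$.
\end{remark}

\section{Individual solutions and intersections}\label{section:individual}

Let $\fra$ and $f$ be as in Theorem~\ref{thm:invariance}, but do not assume $P(V)\subset V$ or \eqref{eq:criterion}. The following sharper form of the criterion is due to Dier \cite[Theorem~3.1]{Die16}.

\begin{theorem}\label{thm:individual}
Let $u$ solve \eqref{eq:CP} with $u_0\in\Conv$. Suppose that, for a.e.\ $t$, $Pu(t)\in V$ and
\[
  \Re\fra(t,Pu(t),u(t)-Pu(t))\ge\Re\langle f(t),u(t)-Pu(t)\rangle .
\]
Then $u(t)\in\Conv$ for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:invariance} uses its two hypotheses only for $v=u(t)$, to obtain $w(t)\in V$ and \eqref{eq:dissipation}. It therefore applies unchanged.
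\end{proof}

In particular we recover \cite[Theorem~2.4]{ADO14}, on which the comparison results of that paper are based.

\begin{theorem}\label{thm:two}
Let $\Conv_1\subset H$ be a closed convex set which is invariant for \eqref{eq:CP}. Suppose that $P(V\cap\Conv_1)\subset V$ and that, for a.e.\ $t$, the inequality in \eqref{eq:criterion} holds for all $v\in V\cap\Conv_1$. Then $\Conv_1\cap\Conv$ is invariant for \eqref{eq:CP}.
\end{theorem}

\begin{proof}
If $u_0\in\Conv_1\cap\Conv$, then $u(t)\in\Conv_1$ for all $t$ and $u(t)\in V$ for a.e.\ $t$. Hence Theorem~\ref{thm:individual} applies to $u$.
\end{proof}

\end{document}
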